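# Optimal reduction with invariant functions as coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Ortega–Ratiu optimal reduction theorem. On a level set of the optimal momentum map, the kernel of the symplectic form is the common kernel of the differentials of the invariant functions. These functions also separate orbits, so finitely many of them form a chart on the quotient. This gives the smooth structure and the nondegeneracy of the reduced form at once. The proof uses no slices, no invariant theory, no Lie structure on the stabilizer and no quotient manifold theorem. It needs neither the closedness hypothesis of the original theorem nor the properness hypothesis on the stabilizer in later versions.

## 1. Introduction

### The theorem

Manifolds are smooth, Hausdorff and second countable. Let a Lie group $G$ act on a symplectic manifold $(M,\omega)$ by symplectomorphisms. Our conventions are $\omega(X_f,\cdot)=df$ and $\{f,h\}=df(X_h)$.

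We use the definitions of Ortega and Ratiu [OR]. An *invariant function* is a smooth $G$-invariant function on a $G$-invariant open subset of $M$. Those defined on all of $M$ form the algebra $C^\infty(M)^G$. Define the subspace
$$E_x=\{X_f(x): f\text{ an invariant function defined at }x\}\subset T_xM.$$
Let $\Gamma$ be the pseudogroup of finite compositions of flow maps of the fields $X_f$, with $f$ invariant. The *optimal momentum map* is the projection $\mathcal J:M\to M/\Gamma$. Its level sets are the $\Gamma$-orbits.

Fix $\rho\in M/\Gamma$ and put
$$N=\mathcal J^{-1}(\rho),\qquad G_\rho=\{g\in G:gN=N\},\qquad M_\rho=N/G_\rho .$$
As in [OR], $N$ is regarded as an immersed submanifold with $T_xN=E_x$; Lemma 1 constructs this structure. Let $i:N\to M$ be the inclusion and $\pi:N\to M_\rho$ the projection.

> **Theorem.** Suppose that $G$ acts properly. Then, for every $\rho$, the space $M_\rho$ has a unique smooth structure for which $\pi$ is a submersion, and a unique symplectic form $\omega_\rho$ such that
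> $$\pi^*\omega_\rho=i^*\omega .$$

### Previous proofs

Ortega and Ratiu [OR, Proposition 4.6 and Theorem 4.7] proved this under a *closedness hypothesis*: $N$ is closed in $M_H=\{x:G_x=H\}$, where $H$ is the common isotropy group of the points of $N$. They use the slice theorem and the theorems of Hilbert and Schwarz to prove
$$\{df_x:f\in C^\infty(M)^G\}=\big((T_x(Gx))^\circ\big)^{G_x},\tag{A}$$
and a commuting-flows argument to prove
$$T_x(G_\rho x)=T_x(Gx)\cap E_x.\tag{B}$$
They obtain the smooth structure from a quotient theorem for proper actions. They prove nondegeneracy with a local momentum map for the normalizer of $H$ acting on $M_H$.

The simplest previous proof I know is Ortega's [O1]; see also [O2, Proposition 2.1]. It covers Poisson manifolds and replaces closedness by the hypothesis that $G_\rho$ acts properly on $N$. It takes the Stefan–Sussmann theorem as given and makes $G_\rho$ a Lie group by a theorem of Bourbaki on arbitrary subgroups. It then applies the quotient theorem, and proves nondegeneracy from the slice theorem, (A) and (B). The extension to Dirac manifolds by Jotz and Ratiu [JR, Theorem 6.1] keeps the hypothesis on the stabilizer.

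Another route starts from the structure theory of $M/G$. Fernandes, Ortega and Ratiu [FOR, Theorem 2.14] identify the reduced spaces with the symplectic leaves of the orbit-type strata. Cushman and Śniatycki [CS, Śn] treat $M/G$ as a differential space, and [Śn] extends Sussmann's orbit theorem to subcartesian spaces for this purpose. These theories produce symplectic leaves in $M/G$ with no hypothesis on $G_\rho$, but they rest on the local structure theory of proper actions.

### What is new

The contribution is the proof in Section 3. The proofs in [OR] and [O1] first construct the quotient, and then compute $\ker d\pi$ and $\ker i^*\omega$ in terms of the group in order to compare them. We construct the quotient from charts whose differentials have kernel $\ker i^*\omega$, so there is nothing to compare.

| Task | Proof in [O1] | Proof here |
|---|---|---|
| $M_\rho$ is a manifold | Lie structure on $G_\rho$, properness of its action (assumed), quotient theorem | Invariant functions are charts |
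| $\omega_\rho$ is nondegenerate | Slice theorem, local model of $M_H$, (A), (B) | Immediate from the charts |
| Use of properness of $G$ | Existence of slices | Averaging one bump function |

Neither (A) nor (B) is used, and the Lie algebra of $G$ never appears. Beyond elementary topology and the calculus of forms, we need only flows of vector fields, the inverse function theorem and Haar measure.

The two lemmas in Section 2 are classical, and we prove them for completeness. The first is the orbit argument of Stefan [St] and Sussmann [Su], which the earlier proofs cite. The second is averaging for proper actions, as in Palais [P]. Dividing a closed two-form by its kernel goes back to Cartan [C], and Step 4 below is the usual descent argument of Marsden and Weinstein [MW]. The viewpoint that a reduced space should be studied through invariant functions is that of [ACG, SL, CS].

Section 4 is not needed for the Theorem. It recovers the accompanying results of [OR] on embeddedness and dynamics, and the Poisson theorem of [O1].

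## 2. Two standard lemmas

If $f$ is invariant, then $X_f$ is $G$-invariant. So every $\gamma\in\Gamma$ is a $G$-equivariant symplectomorphism between invariant open sets. This has two consequences.

First, let $\gamma$ belong to $\Gamma$ or to $G$. If $f$ is invariant, so is $f\circ\gamma^{-1}$, and $\gamma_*X_f=X_{f\circ\gamma^{-1}}$. Applying this to $\gamma$ and $\gamma^{-1}$ gives
$$d\gamma(E_x)=E_{\gamma x}.\tag{1}$$

Second, $G$ permutes the $\Gamma$-orbits. If $x$ and $gx$ both lie in $N$, it follows that $g\in G_\rho$. Thus, for $x,y\in N$,
$$\pi(x)=\pi(y)\iff Gx=Gy.\tag{2}$$

**Lemma 1.** *The set $N$ has a unique structure of immersed submanifold with $T_xN=E_x$ for all $x\in N$. Elements of $\Gamma$ and of $G_\rho$ restrict to diffeomorphisms between open subsets of $N$.*

*Proof.* By (1), $k=\dim E_x$ is constant on $N$. Call an embedded submanifold $P$ of $M$ a *plaque* if $P\subset N$ and $T_yP=E_y$ for all $y\in P$.

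Given $x\in N$, choose invariant functions whose Hamiltonian fields give a basis of $E_x$. Let $\phi^1,\dots,\phi^k$ be their flows, and set
$$\psi(t)=\phi^1_{t_1}\circ\dots\circ\phi^k_{t_k}(x).$$
This map takes values in $N$ and is an immersion near $0$. By (1), its partial derivatives lie in $E$. So it maps a small ball onto a plaque through $x$.

If $P$ is any plaque through $x$, the chosen fields are tangent to $P$, so $\psi$ maps a neighbourhood of $0$ into $P$. By the inverse function theorem, $\psi$ parametrizes $P$ near $x$. Hence any two plaques meet in a set that is open in both, and the plaques glue to a smooth structure on $N$. This structure is unique, because in any structure as in the statement the small open sets are plaques.

The topology of $N$ is finer than the subspace topology, so it is Hausdorff. Integral curves of the fields $X_f$ stay locally in plaques, so $N$ is connected. A Riemannian metric on $M$ pulls back to $N$, and a connected Riemannian manifold is second countable [KN, Appendix 2]. Finally, by (1), elements of $\Gamma$ and $G_\rho$ carry plaques in their domains to plaques. ∎

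**Lemma 2.** *If $G$ acts properly and $Gx\ne Gy$, then $f(x)\ne f(y)$ for some $f\in C^\infty(M)^G$.*

*Proof.* Orbits of a proper action are closed. So there is a smooth $b\ge0$ with $b(x)>0$ whose support is compact and disjoint from $Gy$. Using a right Haar measure, put
$$f(z)=\int_G b(gz)\,dg .$$
For $z$ in a compact set, properness confines the integration to a fixed compact subset of $G$. Hence $f$ is smooth. It is invariant, and $f(x)>0=f(y)$. ∎

## 3. Proof of the Theorem

The form $\sigma=i^*\omega$ is closed and is preserved by $\Gamma$ and $G_\rho$. For every invariant function $f$ defined at $x\in N$,
$$\sigma(X_f(x),v)=df(v)\qquad(v\in T_xN).\tag{3}$$

**Step 1: the kernel.** Every vector in $T_xN$ is of the form $X_f(x)$. So (3) gives
$$\ker\sigma_x=\{v\in T_xN: df(v)=0\text{ for every invariant }f\text{ defined at }x\}.\tag{4}$$
Since $\Gamma$ is transitive on $N$ and preserves $\sigma$, the codimension $r$ of this kernel in $T_xN$ does not depend on $x$.

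**Step 2: $r$ invariant functions detect the orbits locally.** Fix $x\in N$. By (4), there are invariant functions $f_1,\dots,f_r$ whose differentials are independent on $T_xN$. Let $F$ be the restriction of $(f_1,\dots,f_r)$ to $N$. It is defined on a $G_\rho$-invariant open set and is a submersion at $x$. Choose a neighbourhood $U$ of $x$ in $N$ on which $F$ is, in suitable coordinates, the projection of an open box onto its first $r$ factors. Then $F|_U$ has connected fibres and a smooth section $s:F(U)\to U$.

By (4), $\ker\sigma\subset\ker dF$ on $U$. Both have codimension $r$, so
$$\ker dF=\ker\sigma\quad\text{on }U.\tag{5}$$
We claim that, for $y,z\in U$,
$$F(y)=F(z)\iff\pi(y)=\pi(z).\tag{6}$$
The implication $\Leftarrow$ holds because the $f_j$ are invariant. Conversely, by (4) and (5), every $f\in C^\infty(M)^G$ has zero derivative along the fibres of $F|_U$, and so is constant on each of them. Thus $F(y)=F(z)$ implies $f(y)=f(z)$ for all such $f$. Lemma 2 gives $Gy=Gz$, and (2) gives $\pi(y)=\pi(z)$.

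**Step 3: these functions are charts.** Give $M_\rho$ the quotient topology. The map $\pi$ is open, because $G_\rho$ acts by homeomorphisms of $N$. Hence $M_\rho$ is second countable. It is Hausdorff because, by (2) and Lemma 2, continuous functions separate its points.

By (6), the continuous open maps $\pi|_U$ and $F|_U$ have the same fibres. So $F$ induces a homeomorphism between open sets,
$$\bar F:\pi(U)\to F(U)\subset\mathbb R^r,\qquad \bar F^{-1}=\pi\circ s .$$
By invariance, $\bar F\circ\pi=F$ on all of $\pi^{-1}(\pi(U))$. If $\bar F'$ is a second such chart, the transition map is therefore
$$\bar F'\circ\bar F^{-1}=F'\circ s,$$
which is smooth. So these charts make $M_\rho$ a manifold. In the chart $\bar F$, the map $\pi|_U$ is $F|_U$. Hence $\pi$ is a submersion, and (5) says that
$$\ker d\pi=\ker\sigma.\tag{7}$$

**Step 4: the form descends.** By (7), $\sigma_x$ induces a nondegenerate alternating form on
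$$T_xN/\ker\sigma_x\cong T_{\pi(x)}M_\rho .$$
This form depends only on $\pi(x)$, because $G_\rho$ preserves $\sigma$ and $\pi$ and is transitive on each fibre of $\pi$. We obtain a nondegenerate two-form $\omega_\rho$ with $\pi^*\omega_\rho=\sigma$. For any smooth local section $\tau$ of $\pi$ we have $\omega_\rho=\tau^*\sigma$, so $\omega_\rho$ is smooth and closed.

The last formula also shows that $\omega_\rho$ is unique. If two smooth structures on $M_\rho$ make $\pi$ a submersion, the identity map between them is locally of the form $\pi\circ\tau$ in either direction. So the two structures coincide. ∎

## 4. Complements

### 4.1. The closedness hypothesis

Under the closedness hypothesis, [OR] also shows that $N$ is embedded and $G_\rho$ is closed. We reprove this by the standard Baire argument for closed leaves. In particular, under that hypothesis the Theorem holds with the subspace topology on $N$.

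**Proposition 3.** *Let $m\in N$ and $H=G_m$, so that $N\subset M_H$ by the equivariance of $\Gamma$. If $N$ is closed in $M_H$, then $N$ is embedded in $M$ and $G_\rho$ is closed in $G$.*

*Proof.* Write the open set $G\setminus H$ as a countable union of compact sets $C_j$. Then $M_H$ is the closed set of $H$-fixed points with the closed sets
$$\{x:gx=x\text{ for some }g\in C_j\}$$
removed. So $M_H$, and hence $N$, is a $G_\delta$ subset of $M$. Let $N_s$ denote $N$ with the subspace topology. It is a $G_\delta$ in a completely metrizable space, so it is a Baire space.

The manifold $N$ is a countable union of compact sets. Each of them is closed in $N_s$, and on each the two topologies agree. One of them has an interior point in $N_s$, and at that point the identity $N_s\to N$ is continuous. Since $\Gamma$ acts transitively by local homeomorphisms of both topologies, the identity is continuous everywhere. So $N$ is embedded.

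An embedded submanifold is locally closed. Hence $G_\rho=\{g:gm\in N\}$ is a locally closed subgroup of $G$, and is therefore closed. ∎

### 4.2. Reduced dynamics

Each $h\in C^\infty(M)^G$ induces a smooth function $h_\rho$ with $h_\rho\circ\pi=h\circ i$. For $v\in TN$, equation (3) gives
$$\omega_\rho(d\pi\,X_h,\;d\pi\,v)=dh(v)=dh_\rho(d\pi\,v).$$
So $X_h|_N$ is $\pi$-related to $X_{h_\rho}$. Thus $\pi$ carries the flow of $h$ to that of $h_\rho$, and $\{f,h\}_\rho=\{f_\rho,h_\rho\}$ for all $f\in C^\infty(M)^G$. This is [OR, Theorem 4.8].

### 4.3. Poisson manifolds and nonproper actions

The definitions of $E$, $\Gamma$ and $\mathcal J$ make sense for any group acting on a Poisson manifold by Poisson diffeomorphisms.

**Corollary 4.** *For such an action, suppose that $C^\infty(M)^G$ separates the $G$-orbits. Then every $M_\rho$ has a unique smooth structure for which $\pi$ is a submersion, and a unique symplectic form such that*
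$$(\pi^*\omega_\rho)(X_f,X_h)=\{f,h\}\quad\text{on }N$$
*for all invariant $f,h$.*

*Proof.* Equations (1) and (2) and Lemma 1 hold with the same proofs. Define $\sigma$ on $N$ by $\sigma(X_f,X_h)=\{f,h\}$. Since $\{f,h\}=df(X_h)=-dh(X_f)$, this is a well-defined two-form satisfying (3). It is smooth because fields of the form $X_f$ give local frames of $TN$. It is preserved by $\Gamma$ and $G_\rho$ because they act by Poisson maps. From $[X_f,X_h]=-X_{\{f,h\}}$ and the Jacobi identity,
$$d\sigma(X_f,X_h,X_k)=2\sum_{\text{cyclic}}\{\{f,h\},k\}=0 .$$
Section 3 uses no other properties of $\sigma$, and it uses properness only through the conclusion of Lemma 2. So it applies word for word. ∎

By Lemma 2, the corollary applies to every proper Poisson action. It therefore contains the theorem of [O1], without the hypothesis on $G_\rho$.

In [O1] the level sets are defined using only globally defined invariant functions, which makes no difference for proper actions. Indeed, let $f$ be invariant with domain $W\ni x$. Average a bump function supported in $W$, as in Lemma 2, to get $\beta\in C^\infty(M)^G$ with $\beta(x)>0$ and $\beta=0$ outside $W$. Choose $\lambda\in C^\infty(\mathbb R)$ equal to $0$ near $0$ and to $1$ near $\beta(x)$. Then $(\lambda\circ\beta)f$, extended by zero, lies in $C^\infty(M)^G$ and agrees with $f$ near $x$.

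### 4.4. An example

The following action is presented in [O1] as one to which the theorem there does not apply. Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ act diagonally by translations on $\mathbb T^2\times\mathbb T^2$, with
$$\omega=d\theta_1\wedge d\theta_2+\sqrt2\,d\psi_1\wedge d\psi_2 .$$
The invariant functions are the functions of $\psi-\theta$, and $E$ is given by $\dot\theta=-\sqrt2\,\dot\psi$. The level set through the origin is the dense injectively immersed plane $t\mapsto(-\sqrt2\,t,\,t)$, $t\in\mathbb R^2$.

The group $G_\rho$ acts on this plane by translations in the lattice $\frac{2\pi}{1+\sqrt2}\mathbb Z^2$. So $M_\rho$ is a two-torus with symplectic form $(2+\sqrt2)\,dt_1\wedge dt_2$, in agreement with the Theorem. The failure of properness described in [O1] occurs for the subspace topology on $N$. For the manifold topology, the action is proper.

## References

- **[ACG]** J. M. Arms, R. Cushman, M. J. Gotay, *A universal reduction procedure for Hamiltonian group actions*, in: The Geometry of Hamiltonian Systems, Springer, 1991, 33–51.
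- **[C]** É. Cartan, *Leçons sur les invariants intégraux*, Hermann, 1922.
- **[CS]** R. Cushman, J. Śniatycki, *Differential structure of orbit spaces*, Canad. J. Math. 53 (2001), 715–755.
- **[FOR]** R. L. Fernandes, J.-P. Ortega, T. S. Ratiu, *The momentum map in Poisson geometry*, Amer. J. Math. 131 (2009), 1261–1310; arXiv:0705.0562.
- **[JR]** M. Jotz, T. S. Ratiu, *Dirac optimal reduction*, arXiv:1008.2283.
- **[KN]** S. Kobayashi, K. Nomizu, *Foundations of Differential Geometry*, Vol. I, Interscience, 1963.
- **[MW]** J. E. Marsden, A. Weinstein, *Reduction of symplectic manifolds with symmetry*, Rep. Math. Phys. 5 (1974), 121–130.
- **[O1]** J.-P. Ortega, *The symplectic reduced spaces of a Poisson action*, C. R. Acad. Sci. Paris, Ser. I 334 (2002), 999–1004; arXiv:math/0204154.
- **[O2]** J.-P. Ortega, *Optimal reduction*, arXiv:math/0206310.
- **[OR]** J.-P. Ortega, T. S. Ratiu, *The optimal momentum map*, in: Geometry, Mechanics, and Dynamics, Springer, 2002; arXiv:math/0203040.
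- **[P]** R. S. Palais, *On the existence of slices for actions of non-compact Lie groups*, Ann. of Math. 73 (1961), 295–323.
- **[SL]** R. Sjamaar, E. Lerman, *Stratified symplectic spaces and reduction*, Ann. of Math. 134 (1991), 375–422.
- **[Śn]** J. Śniatycki, *Orbits of families of vector fields on subcartesian spaces*, Ann. Inst. Fourier 53 (2003), 2257–2296.
- **[St]** P. Stefan, *Accessible sets, orbits, and foliations with singularities*, Proc. London Math. Soc. 29 (1974), 699–713.
- **[Su]** H. J. Sussmann, *Orbits of families of vector fields and integrability of distributions*, Trans. Amer. Math. Soc. 180 (1973), 171–188.
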